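\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\X}{\mathfrak{X}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CAR}{\mathcal{C}(\mathcal{K},\Gamma)}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\pf}{\operatorname{Pf}}
\newcommand{\vac}{\mathbf{1}}

\title{Perfectness and Conditional Measures\\ from Vacuum Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Koshida proved two theorems on point processes arising from free fermions:
quasi-invariant Schur measures are perfect in the sense of Olshanski, and
conditioning the Pfaffian point process of a projection on finitely many sites
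gives the process of an explicit reduced projection. We derive both from one
elementary fact, namely that a Fock state is recognized by the linear equations
satisfied by its vacuum vector. For Schur measures, these equations follow from
the Jacobi--Trudi identity, and no unbounded operator is needed. For conditional
measures, they follow from one anti-commutation. All sites are conditioned at
once, and no conditional kernel is computed.
\end{abstract}

\section{Introduction}

\subsection{Pfaffian point processes and the CAR algebra}

Let $\X$ be a countable set and let $\Omega=\{0,1\}^{\X}$ be the compact space
of its subsets. A probability measure $M$ on $\Omega$ is determined by its
correlation functions $M\{\omega\mid x_1,\dots,x_n\in\omega\}$, where the $x_i$
are distinct. It is a \emph{Pfaffian point process} (PfPP) when these are equal
to $\pf[\mathbb{K}(x_i,x_j)]_{1\le i,j\le n}$ for a $2\times2$ matrix kernel
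with $\mathbb{K}(x,y)^{\mathrm T}=-\mathbb{K}(y,x)$. Our purpose is to give
short proofs of the two main results of Koshida
\cite[Theorems~1.14 and~1.17]{Koshida}. We begin with the setting of that paper.

Inner products are linear in the second argument. Let $\{e_x\}$ be the standard
basis of $\ell^2(\X)$ and $J$ the pointwise complex conjugation. Put
\[
 \K=\ell^2(\X)\oplus\ell^2(\X),\qquad \Gamma(u,v)=(Jv,Ju).
\]
The CAR algebra $\CAR$ is the unital C$^*$-algebra generated by elements $B(f)$,
linear in $f\in\K$, with the relations
\begin{equation}\label{eq:car}
 B(f)^*=B(\Gamma f),\qquad B(f)^*B(g)+B(g)B(f)^*=(f,g).
\end{equation}
They imply $\|B(f)\|\le\|f\|$. We write
\[
 a^*(u)=B((u,0)),\qquad a(u)=a^*(u)^*,\qquad a_x=a(e_x),\qquad n_x=a_x^*a_x .
\]
The $n_x$ are commuting projections. Identifying $n_x$ with the function
$\omega\mapsto\omega(x)$ makes $C(\Omega)$ a subalgebra of $\CAR$.

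A state $\varphi$ is \emph{quasi-free} if it vanishes on products of an odd
number of generators and $\varphi(B(f_1)\cdots B(f_{2n}))$ is the Pfaffian of
the anti-symmetric matrix with entries $\varphi(B(f_i)B(f_j))$, $i<j$. By
\cite{Araki}, the formula
\[
 \varphi_S(B(f)^*B(g))=(f,Sg)
\]
gives a bijection between quasi-free states $\varphi_S$ and operators
$S=(S_{ij})_{i,j=1,2}$ on $\K$ such that $0\le S\le1$ and $\Gamma S\Gamma=1-S$.
Let $\Gr(\K,\Gamma)$ denote the set of projections among these operators. Thus
an orthogonal projection $P$ belongs to $\Gr(\K,\Gamma)$ exactly when
$\Gamma(P\K)=(P\K)^\perp$.

\begin{Proposition}[{\cite[Proposition~1.3]{Koshida}}]\label{prop:existence}
For each $S$ as above, there is a unique probability measure $M^S$ on $\Omega$
with $\varphi_S(F)=\int F\,{\rm d}M^S$ for $F\in C(\Omega)$. It is a PfPP with
kernel
\[
 \mathbb{K}_S(x,y)=\begin{pmatrix}
 (e_x,S_{21}e_y)&(e_x,S_{22}e_y)\\
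 (e_x,(S_{11}-1)e_y)&(e_x,S_{12}e_y)\end{pmatrix}.
\]
\end{Proposition}

\subsection{Perfect measures}

Suppose that $\X$ is ordered like $\mathbb{Z}$ or $\mathbb{N}$. Let
$\mathcal{A}\subset\CAR$ be the unital C$^*$-subalgebra generated by all
$a_x^*a_y$. For neighbouring sites $x,y$, put
\[
 t_{x,y}=1-(n_x-n_y)^2+a_x^*a_y+a_y^*a_x .
\]
The elements $n_x$ and $t_{x,y}$ generate $\mathcal{A}$, because
$a_x^*a_y=n_xt_{x,y}(1-n_x)$ for neighbours and
$a_x^*a_z=[a_x^*a_y,a_y^*a_z]$ for distinct $x,y,z$.

Let $M$ be a probability measure that is quasi-invariant under the group
$\mathfrak{S}$ of finitely supported permutations of $\X$. Olshanski
\cite[Sections~2--4]{Olshanski} attaches to $M$ a representation
$\mathcal{T}^M$ of $\mathcal{A}$ on $L^2(\Omega,M)$. In his construction,
$t_{x,y}$ is the image of the transposition $\sigma$ of the neighbours $x,y$.
Hence $\mathcal{T}^M$ is characterized by
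\begin{equation}\label{eq:koopman}
 \big(\mathcal{T}^M(n_x)F\big)(\omega)=\omega(x)F(\omega),\qquad
 \big(\mathcal{T}^M(t_{x,y})F\big)(\omega)
 =\Big(\frac{{\rm d}(\sigma_*M)}{{\rm d}M}(\omega)\Big)^{1/2}F(\sigma\omega).
\end{equation}

\begin{Definition}
Let $\mathbb{I}$ be the constant function $1$. The measure $M$ is
\emph{perfect} if the state
$\varphi^M(A)=(\mathbb{I},\mathcal{T}^M(A)\mathbb{I})$ on $\mathcal{A}$ is the
restriction of a quasi-free state on $\CAR$.
\end{Definition}

\subsection{Schur measures}

Take $\X=\mathbb{Z}+\frac12$, and encode a partition $\lambda$ by the
configuration $\mathbb{M}(\lambda)=\{\lambda_i-i+\frac12\mid i\ge1\}$. Let
$\rho$ be a specialization of the ring of symmetric functions for which the
Schur functions satisfy
\begin{equation}\label{eq:admissible}
 s_\lambda(\rho)\ge0\quad\text{for all }\lambda,\qquad
 Z:=\sum_\lambda s_\lambda(\rho)^2<\infty .
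\end{equation}
The Schur measure $M_{s(\rho)}$ of \cite{Okounkov} gives mass
$s_\lambda(\rho)^2/Z$ to $\mathbb{M}(\lambda)$.

Condition \eqref{eq:admissible} covers the whole parameter set
$\mathbb{T}^\circ$ of \cite{Koshida}. There the power sums are $p_1(\rho)=1$ and
$p_n(\rho)=\sum_i\alpha_i^n+(-1)^{n-1}\sum_i\beta_i^n$ for $n\ge2$, where
$\alpha,\beta$ are non-increasing non-negative sequences with
$\sum_i(\alpha_i+\beta_i)\le1$ and $q=\max(\alpha_1,\beta_1)<1$. The Schur
positivity of these specializations is classical \cite{Thoma}. Since
$|p_n(\rho)|\le q^{n-1}$ for $n\ge2$, the Cauchy identity
\cite[Chapter~I, Section~4]{Macdonald} gives
$Z=\exp\sum_{n\ge1}p_n(\rho)^2/n<\infty$.

Write $h_k=s_{(k)}(\rho)$ for $k\ge0$ and $h_k=0$ for $k<0$. The real functions
\[
 v_j(x)=h_{x+j-1/2},\qquad j=1,2,\dots,
\]
belong to $\ell^2(\X)$, as $\sum_kh_k^2\le Z$. Let $V$ be their closed linear
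span and $K$ the orthogonal projection onto $V$. Since $JV=V$, the projection
$P_\rho=(1-K)\oplus K$ lies in $\Gr(\K,\Gamma)$.

\begin{Theorem}[{cf.\ \cite[Theorem~1.14]{Koshida}}]\label{thm:schur}
Let $\rho$ satisfy \eqref{eq:admissible}. If $M_{s(\rho)}$ is
$\mathfrak{S}$-quasi-invariant, then it is perfect, and
$\varphi^{M_{s(\rho)}}=\varphi_{P_\rho}|_{\mathcal{A}}$.
\end{Theorem}

\begin{Remark}
The main point is that $\sum_\lambda s_\lambda(\rho)e_{\mathbb{M}(\lambda)}$, a
vector in the infinite wedge space, defines a quasi-free state. In
\cite{Koshida}, following \cite{Okounkov}, this is shown by exponentiating
unbounded Heisenberg operators, controlling the domains of the exponentials,
applying the boson--fermion correspondence, and conjugating the representation.
Lemma~\ref{lem:schur} replaces these steps, and it also identifies the
projection. Its ingredients have precedents. The Jacobi--Trudi identity for
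partitions of bounded length underlies Johansson's approach to Schur measures
\cite{Johansson}, and Schur functions appear as Pl\"ucker coordinates in the
theory of the Sato Grassmannian \cite{SegalWilson}. The last step of our proof,
multiplication by $M(\omega)^{1/2}$, is Koshida's idea
\cite[Section~3.3]{Koshida}. We only shorten its verification by using
neighbouring transpositions.
\end{Remark}

\subsection{Conditional measures}

Let $\X$ again be any countable set. Fix disjoint finite sets $X,X'\subset\X$,
and put
\[
 Y=\X\setminus(X\cup X'),\qquad
 C(X,X')=\{\omega\mid X\subset\omega,\ X'\cap\omega=\varnothing\}.
\]
If $M(C(X,X'))>0$, we write $M_{X,X'}$ for the law of $\omega\cap Y$ given
$C(X,X')$. Let $\K_Y=\ell^2(Y)\oplus\ell^2(Y)\subset\K$, let
$\Gamma_Y=\Gamma|_{\K_Y}$, and set
\[
 E=\ell^2(X)\oplus\ell^2(X')\subset\K .
\]
For $P\in\Gr(\K,\Gamma)$, the subspace $P\K+E$ is closed, because
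$\dim E<\infty$. We denote by $P_{X,X'}$ the orthogonal projection of $\K_Y$
onto $(P\K+E)\cap\K_Y$. The projection $P$ is called \emph{$(X,X')$-regular} if
$P\K\cap E=\{0\}$.

\begin{Theorem}[{cf.\ \cite[Lemma~1.15, Theorem~1.17]{Koshida}}]\label{thm:cond}
Let $P\in\Gr(\K,\Gamma)$.
\begin{enumerate}\itemsep=0pt
\item[$1.$] The projection $P_{X,X'}$ belongs to $\Gr(\K_Y,\Gamma_Y)$.
\item[$2.$] We have $M^P(C(X,X'))>0$ if and only if $P$ is $(X,X')$-regular.
\item[$3.$] If $P$ is $(X,X')$-regular, then $(M^P)_{X,X'}=M^{P_{X,X'}}$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The proof in \cite[Section~4]{Koshida} reduces to a single site, tracks
regularity along the reduction, computes the reduced projection by two Schur
complements, and matches it entry by entry with a reduced Pfaffian kernel. None
of these steps occurs below. Formulas for the conditional kernels of general
PfPPs are given in \cite{BCQ}; for the determinantal case, see
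\cite{Lyons,Olshanski}.

Our argument adapts a standard device from the theory of pure spinors
\cite{Chevalley}: one follows the annihilator of a vector through an operation
on that vector. A finite-dimensional statement of this kind is
\cite[Lemma~1.9]{ABM}. Ludewig and Roos \cite[Section~2]{LudewigRoos} study the
composition of Lagrangian subspaces and their Clifford modules in infinite
dimensions, and part~1 is an easy case of their composition theorem. For
finitely many modes, it is also well known that measuring occupation numbers
preserves Gaussian states \cite{Bravyi,TerhalDiVincenzo}. We do not use any of
these results.
\end{Remark}

\subsection*{Organization}
Section~\ref{sect:vacuum} contains the vacuum criterion and the proof of
Proposition~\ref{prop:existence}. Theorems~\ref{thm:schur} and~\ref{thm:cond}
are proved in Sections~\ref{sect:schur} and~\ref{sect:cond}, which are
independent of each other.

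\section{Vacuum vectors and Pfaffian point processes}\label{sect:vacuum}

\subsection{Vacuum equations}

The following characterization of Fock states is standard (see \cite{Araki}).
We include its proof, since both theorems rest on it.

\begin{Lemma}\label{lem:vacuum}
Let $P\in\Gr(\K,\Gamma)$, and let $\xi\ne0$ be a vector in a unital
$*$-representation of $\CAR$. If
\begin{equation}\label{eq:vacuum}
 B(f)^*\xi=0\qquad\text{for all }f\in P\K,
\end{equation}
then $(\xi,A\xi)/\|\xi\|^2=\varphi_P(A)$ for all $A\in\CAR$.
\end{Lemma}

\begin{proof}
Put $\varphi(A)=(\xi,A\xi)/\|\xi\|^2$. Since $B(Pf_1)^*\xi=0$, we may replace
$f_1$ by $(1-P)f_1$ in $\varphi(B(f_1)\cdots B(f_n))$. The operator
$B((1-P)f_1)=B(P\Gamma f_1)^*$ annihilates $\xi$. Moving it to the right by
\eqref{eq:car}, we get
\[
 \varphi(B(f_1)\cdots B(f_n))=\sum_{j=2}^n(-1)^j(\Gamma f_1,Pf_j)\,
 \varphi\big(B(f_2)\cdots\widehat{B(f_j)}\cdots B(f_n)\big),
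\]
where the hat marks an omitted factor. For $n=1$ the sum is empty, so all odd
moments vanish by induction. For $n=2$ the formula says that
$\varphi(B(f)^*B(g))=(f,Pg)$. For even $n$ it is the expansion of a Pfaffian
along its first row. Hence $\varphi=\varphi_P$.
\end{proof}

The basic example is the vacuum $\vac\in\bigwedge^0P\K$ of the Fock space
$\bigoplus_{n\ge0}\bigwedge^nP\K$. Let $c^*(g)$ be exterior multiplication by
$g\in P\K$. Its adjoint $c(g)$ lowers the degree by one. The Fock
representation of $\CAR$ is given by
\begin{equation}\label{eq:fock}
 B(f)^*=c^*(P\Gamma f)+c(Pf),\qquad f\in\K .
\end{equation}
For $f\in P\K$ we have $P\Gamma f=0$. Thus $\vac$ satisfies \eqref{eq:vacuum},
and $\varphi_P(A)=(\vac,A\vac)$.

\subsection{Proof of Proposition~\ref{prop:existence}}

As in \cite{Olshanski,Sato}, the Riesz representation theorem, applied to the
state $\varphi_S|_{C(\Omega)}$, gives $M^S$. Its correlation function at
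distinct points is $\varphi_S(a_{x_1}^*a_{x_1}\cdots a_{x_n}^*a_{x_n})$. By the
definition of $\varphi_S$, this is the Pfaffian of an anti-symmetric matrix
whose entries above the diagonal are those of $[\mathbb{K}_S(x_i,x_j)]$. The
latter matrix is also anti-symmetric, by $S=S^*$ and $\Gamma S\Gamma=1-S$.
\qed

\section{From Schur measures to Fock states}\label{sect:schur}

\subsection{Vacuum equations from the Jacobi--Trudi identity}

Let $\X=\mathbb{Z}+\frac12$ and $D_N=\{x\in\X\mid x<-N\}$. Let
$\Omega^{\mathrm S}$ be the set of configurations that differ from $D_0$ at
finitely many sites. The infinite wedge representation of $\CAR$ acts on
$\ell^2(\Omega^{\mathrm S})$, with standard basis $\{e_\omega\}$, by
\begin{equation}\label{eq:wedge}
 a_x^*e_\omega=\begin{cases}
 (-1)^{\#\{z\in\omega\,\mid\,z>x\}}\,e_{\omega\cup\{x\}},&x\notin\omega,\\
 0,&x\in\omega .\end{cases}
\end{equation}

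\begin{Lemma}\label{lem:schur}
The vector $\xi=\sum_\lambda s_\lambda(\rho)e_{\mathbb{M}(\lambda)}$ satisfies
$(\xi,A\xi)=Z\varphi_{P_\rho}(A)$ for all $A\in\CAR$.
\end{Lemma}

\begin{proof}
The functions $v_1,\dots,v_N$ vanish on $D_N$. By anti-commutativity and
\eqref{eq:wedge},
\[
 \xi_N:=a^*(v_1)\cdots a^*(v_N)e_{D_N}
 =\sum_{x_1>\dots>x_N>-N}\det[v_j(x_i)]_{1\le i,j\le N}\;
 e_{\{x_1,\dots,x_N\}\cup D_N}.
\]
Substituting $x_i=\lambda_i-i+\frac12$ turns this into a sum over partitions
with at most $N$ parts. The basis vector becomes $e_{\mathbb{M}(\lambda)}$, and
its coefficient becomes
\[
 \det[h_{\lambda_i-i+j}]_{1\le i,j\le N}=s_\lambda(\rho)
\]
by the Jacobi--Trudi identity \cite[Chapter~I, (3.4)]{Macdonald}. Since
$Z<\infty$, it follows that $\xi_N\to\xi$ in norm.

For $N\ge j$ we have $a^*(v_j)\xi_N=0$, because the factor $a^*(v_j)$ occurs
twice. By linearity and continuity, $a^*(v)\xi=0$ for all $v\in V$.

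Now let $u\perp V$, and let $u_N$ be equal to $0$ on $D_N$ and to $u$ elsewhere.
Then $(u_N,v_j)=(u,v_j)=0$ for $j\le N$, so $a(u_N)$ anti-commutes with
$a^*(v_1),\dots,a^*(v_N)$. It also annihilates $e_{D_N}$. Hence
$a(u_N)\xi_N=0$. As $\|a(u)-a(u_N)\|\le\|u-u_N\|\to0$, we obtain $a(u)\xi=0$.

Every $f\in P_\rho\K$ has the form $(u,v)$ with $u\perp V$ and $v\in V=JV$.
Therefore $B(f)^*\xi=a(u)\xi+a^*(Jv)\xi=0$, and Lemma~\ref{lem:vacuum} applies
with $\|\xi\|^2=Z\ge1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:schur}}

Let $\sigma$ be the transposition of neighbouring sites $x,y$. In the
representation \eqref{eq:wedge},
\begin{equation}\label{eq:swap}
 n_xe_\omega=\omega(x)e_\omega,\qquad t_{x,y}e_\omega=e_{\sigma\omega}.
\end{equation}
Indeed, if $\omega(x)=\omega(y)$, then both $(n_x-n_y)^2$ and
$a_x^*a_y+a_y^*a_x$ annihilate $e_\omega$. Otherwise $1-(n_x-n_y)^2$ annihilates
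$e_\omega$, and $a_x^*a_y+a_y^*a_x$ moves the particle to the other site. The
signs for removing and inserting it agree, since no site lies between $x$
and~$y$.

Write $M=M_{s(\rho)}$. This measure is concentrated on the countable set
$\Omega^{\mathrm S}$, so
\[
 \iota\colon L^2(\Omega,M)\to\ell^2(\Omega^{\mathrm S}),\qquad
 (\iota F)(\omega)=M(\omega)^{1/2}F(\omega),
\]
is an isometry. By quasi-invariance, $M(\omega)$ and $M(\sigma\omega)$ vanish
together. Where they do not vanish, the derivative in \eqref{eq:koopman} is
$M(\sigma\omega)/M(\omega)$. Thus \eqref{eq:swap} gives
\[
 \big(\iota\,\mathcal{T}^M(t_{x,y})F\big)(\omega)
 =M(\sigma\omega)^{1/2}F(\sigma\omega)=(t_{x,y}\,\iota F)(\omega),
\]
and also $\iota\,\mathcal{T}^M(n_x)=n_x\iota$. These elements generate
$\mathcal{A}$, so $\iota\,\mathcal{T}^M(A)=A\iota$ for all $A\in\mathcal{A}$.
Finally, $\iota\mathbb{I}=Z^{-1/2}\xi$ because $s_\lambda(\rho)\ge0$. By
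Lemma~\ref{lem:schur},
\[
 \varphi^M(A)=(\iota\mathbb{I},A\,\iota\mathbb{I})=Z^{-1}(\xi,A\xi)
 =\varphi_{P_\rho}(A)
\]
for all $A\in\mathcal{A}$. \qed

\section{Conditioning a vacuum vector}\label{sect:cond}

We prove the three parts of Theorem~\ref{thm:cond} in turn. Write $L=P\K$ and
$R=(L+E)\cap\K_Y$. We use the two orthogonal decompositions
\begin{equation}\label{eq:decomp}
 \K=L\oplus\Gamma L=E\oplus\Gamma E\oplus\K_Y .
\end{equation}

\subsection{The reduced projection}

By definition, $R$ consists of the $\K_Y$-components of the vectors in
\[
 L\cap(E\oplus\K_Y)=(\Gamma L)^\perp\cap(\Gamma E)^\perp
 =\big(\Gamma(L+E)\big)^\perp .
\]
Hence a vector $w\in\K_Y$ is orthogonal to $R$ if and only if it is orthogonal
to $(\Gamma(L+E))^\perp$. Since $L+E$ is closed, this means that
$w\in\Gamma(L+E)\cap\K_Y=\Gamma R$. So $\Gamma R$ is the orthogonal complement
of $R$ in $\K_Y$, which is part~1.

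\subsection{The conditioned vector}

List the vectors $(e_x,0)$, $x\in X$, and $(0,e_x)$, $x\in X'$, as
$f_1,\dots,f_m$. They form a basis of $E$. In the Fock representation
\eqref{eq:fock}, put
\[
 b=B(f_1)\cdots B(f_m),\qquad \zeta=b^*\vac .
\]
The element $B(f_i)B(f_i)^*$ is $n_x$ for a site $x\in X$ and $1-n_x$ for a site
$x\in X'$, and it commutes with the generators at other sites. Therefore
\begin{equation}\label{eq:indicator}
 bb^*=\prod_{x\in X}n_x\prod_{x\in X'}(1-n_x)
\end{equation}
is the indicator function of $C(X,X')$. In particular,
$\|\zeta\|^2=M^P(C(X,X'))$.

By \eqref{eq:fock}, the component of $\zeta$ of degree $m$ is
$P\Gamma f_m\wedge\dots\wedge P\Gamma f_1$. The anti-linear map
$P\Gamma=\Gamma(1-P)$ has kernel $L$. If $L\cap E=\{0\}$, the factors of this
wedge product are thus linearly independent, and $\zeta\ne0$.

For the converse, note that $E\perp\Gamma E$, so the operators $B(f)$, $f\in E$,
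anti-commute and have square zero. Hence a change of basis in $E$ multiplies $b$
by a non-zero scalar. If $L\cap E\ne\{0\}$, we may choose a basis with
$f_1\in L$. Then $B(f_1)^*\vac=0$, so $\zeta=0$. This proves part~2.

\subsection{Identification of the conditional measure}

Suppose that $P$ is $(X,X')$-regular, so that $\zeta\ne0$. Take $v\in R$, and
write $v=g+f$ with $g\in L$ and $f\in E$. We have $B(g)^*\vac=0$. We also have
$B(f)b=0$, since $f$ is a linear combination of the $f_i$. As $v\in\K_Y$, the
operator $B(v)^*$ anti-commutes with every $B(f_i)^*$, by \eqref{eq:car} and
\eqref{eq:decomp}. Consequently,
\[
 (-1)^mB(v)^*\zeta=b^*B(v)^*\vac=b^*B(g)^*\vac+\big(B(f)b\big)^*\vac=0 .
\]
By part~1 and Lemma~\ref{lem:vacuum}, applied with $Y$ in place of $\X$, the
vector $\zeta$ defines the state $\varphi_{P_{X,X'}}$ on
$\mathcal{C}(\K_Y,\Gamma_Y)$.

Let $F=n_{y_1}\cdots n_{y_k}$ with $y_1,\dots,y_k\in Y$. This element commutes
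with $b$, so \eqref{eq:indicator} gives
\[
 \int F\,{\rm d}M^{P_{X,X'}}=\frac{(\zeta,F\zeta)}{\|\zeta\|^2}
 =\frac{\varphi_P(Fbb^*)}{\varphi_P(bb^*)}=\int F\,{\rm d}(M^P)_{X,X'} .
\]
The two measures have the same correlation functions, which proves part~3. \qed

\end{document}
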